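\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A.\arabic{lem}}

\def\tr{{\rm tr}}
\def\vec{{\sf vec}}
\def\rmspan{{\rm span}}
\def\acov{{\rm aCov}}
\def\O{{\cal O}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cJ{{\cal J}}
\def\cK{{\cal K}}
\def\Ahat{{\widehat A}}\def\Bhat{{\widehat B}}
\def\Atil{{\widetilde A}}\def\Btil{{\widetilde B}}
\def\Ac{{\check A}}\def\Bc{{\check B}}

\begin{document}

\title{Efficient Estimation of the Multilinear Principal Subspace of Order-Two Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multilinear principal component analysis (MPCA) estimates the row and
column subspaces shared by a sample of random matrices. Hung, Wu, Tu
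and Huang (2011) proved that, for normal data of fixed size, it is
asymptotically more efficient than (2D)$^2$PCA. In this paper, we
determine the best possible accuracy in their model with normal
noise, including its constant, and construct an estimator that
attains it. The ranks are fixed, but the matrix size and the noise
level may vary freely with the sample size. The latent core may be
normal with an arbitrarily varying covariance, or have an unknown
non-normal law. The estimator is efficient whenever uniformly
consistent estimation is possible at all. In contrast, MPCA attains
the information bound only for cores with independent, identically
distributed normal entries, and it can be inconsistent when the
efficient estimator is consistent. Finally, for independent,
identically distributed noise entries, the advantage of MPCA over
(2D)$^2$PCA is shown to hold for all subspaces if and only if the
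kurtosis of the noise is at least~2.
\end{abstract}

\section{Introduction}

Principal component analysis (PCA) compresses a random vector by
keeping a few directions of large variance. When each observation is
a matrix, such as an image, it is more economical to keep a few
column directions and a few row directions. The (2D)$^2$PCA of Zhang
and Zhou (2005) chooses the two sets separately, from the column and
row scatter matrices. Multilinear PCA (MPCA) chooses them jointly by
least squares (Ye, 2005; Lu, Plataniotis and Venetsanopoulos, 2008).
It is a form of the best low-rank tensor approximation of De
Lathauwer, De Moor and Vandewalle (2000).

Hung, Wu, Tu and Huang (2011) gave MPCA a sampling theory. They
considered independent copies $X_1,\dots,X_n$ of
\begin{equation}\label{model}
X=\mu+A_0UB_0^T+\varepsilon\ \in\mathbb R^{p\times q},
\end{equation}
where $A_0$ and $B_0$ have $p_0$ and $q_0$ orthonormal columns, the
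core $U$ is a centered random matrix with $\vec(U)$ of covariance $T$,
and $\varepsilon$ is independent noise of variance $\sigma^2$. Their
Theorem~3.6 states that MPCA estimates $\rmspan(B_0\otimes A_0)$ with
a smaller asymptotic covariance than (2D)$^2$PCA. It assumes that $p$
and $q$ are fixed, that $X$ is normal, and that the leading
eigenvalues are simple.

Later work moved to high dimensions. For a deterministic core tensor,
Zhang and Xia (2018) found the minimax rate and a computational
threshold, and Xia, Zhang and Zhou (2022) derived limiting
distributions. Zhou and Chen (2023) obtained rates free of the
condition number. Yu, He, Kong and Zhang (2022) analyzed projected PCA
in matrix factor models. Agterberg (2026) treated the symmetric
version of (\ref{model}) with deterministic cores; for bounded rank
and condition number he proved that least squares is optimal up to a
constant, and found the limit law of its loss. Zhen and Zwiernik
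(2025) studied likelihood methods for a normal model with separable
signal covariance, and Yang, Liang, Zhou and Feng (2026) gave rates
for a robust version of MPCA. To our knowledge, none of these works
identifies the best accuracy for a given law of the core.

In this paper, we show that with normal noise this accuracy is
governed by the second moments of the {\it posterior mean} of $U$,
and not by those of $U$. The distinction affects the constant, the
rate, and even the possibility of consistent estimation. We prove a
finite-sample lower bound, and construct one estimator that attains it
asymptotically, with the exact constant, whenever the bound tends to
zero. This holds for normal cores with any sequence of covariances,
and for any fixed core law under a moment condition. We then measure
how far MPCA is from the bound, and determine when the theorem of Hung
et al.\ (2011) survives non-normal noise.

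Several ingredients come from earlier work. Efficient estimation with
an unknown latent law was developed for the errors-in-variables model
by Bickel and Ritov (1987); see also van der Vaart (1996). Zhong, Su
and Fan (2022) used empirical Bayes denoising to improve vector PCA.
The lower bound adapts Wahl's (2021) van Trees argument with a Haar
prior. The denoiser is a kernel form of score matching (Hyv\"arinen,
2005; Sriperumbudur et al., 2017), and the sample splitting follows
Schick (1986).

Section~2 gives the lower bound, the estimator and its relation to
MPCA. Section~3 contains the asymptotic results, and Section~4 works
out three examples. Section~5 discusses what remains open. The proofs
are in the Appendix.

\section{Denoised MPCA}

We write $\|\cdot\|$ for the Euclidean or spectral norm,
$\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm
and inner product, and $\preceq$ for the Loewner order. The projection
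onto $\rmspan(M)$ is $P_M$, and $Q_M=I-P_M$. The set of $k\times k_0$
matrices with orthonormal columns is $\O_{k,k_0}$. Sample covariances
of $N$ observations have divisor $N-1$.

The ranks $p_0<p$ and $q_0<q$ are fixed and known,\footnote{If $p_0=p$
or $q_0=q$, then MPCA and (2D)$^2$PCA return the same subspace.} and
$m_0=p_0q_0$. We assume that $E\|U\|_F^2<\infty$ and that
\[
\Lambda_A=E[UU^T]\quad\text{and}\quad\Lambda_B=E[U^TU]
\]
are nonsingular, as is needed to identify the subspaces. The matrix
$T$ may be singular. Except in Theorem~\ref{thm.kurt}, the entries of
$\varepsilon$ are independent $N(0,\sigma^2)$ with $\sigma>0$. An
estimator $(A,B)\in\O_{p,p_0}\times\O_{q,q_0}$ has losses
\[
L_A=\tfrac12\|P_A-P_{A_0}\|_F^2,\qquad
L_B=\tfrac12\|P_B-P_{B_0}\|_F^2 .
\]
They determine the loss for the target subspace, since
$\frac12\|P_{B\otimes A}-P_{B_0\otimes A_0}\|_F^2=q_0L_A+p_0L_B-L_AL_B$.

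\subsection{The information bound}

Let $Y=A_0^T(X-\mu)B_0=U+\sigma Z$, where $Z$ has independent standard
normal entries. Put $\psi=E[U\mid Y]=E[U\mid X]$ and
\begin{align*}
J_A&=E[\psi\psi^T],& V_A&=\sigma^2J_A^{-1},& R_A&=\frac{p-p_0}{n}\,\tr V_A,\\
J_B&=E[\psi^T\psi],& V_B&=\sigma^2J_B^{-1},& R_B&=\frac{q-q_0}{n}\,\tr V_B.
\end{align*}
For $M\succeq0$ let $\cK(M)=M(M+\sigma^2I)^{-1}M$. Then $\cK(T)$ is the
covariance of the best linear predictor of $\vec(U)$ from $Y$. With
$e_j$ the standard basis of $\mathbb R^{q_0}$, it follows that
\begin{equation}\label{Jlin}
J_A\succeq\cJ(T):=\sum_{j=1}^{q_0}(e_j\otimes I_{p_0})^T\cK(T)(e_j\otimes I_{p_0}),
\end{equation}
with equality when $U$ is normal. Since $\cK(T)$ dominates a positive
multiple of $T$, the matrix $J_A$ is nonsingular, and so is $J_B$.

\begin{prop}\label{prop.lower}
Fix any $n,p,q,\sigma,\mu,B_0$ and any law of $U$, and let $A_0$ be
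uniformly distributed on $\O_{p,p_0}$. Every estimator, even one that
uses all these fixed quantities, satisfies
\[
E\min\{L_A/R_A,\,K\}\ \ge\ \frac{1}{1+4R_A+4(p_0+1)/K},\qquad 0<K\le\infty .
\]
In particular, $EL_A\ge R_A/(1+4R_A)$. The same holds with the two
modes exchanged.
\end{prop}

\subsection{Estimation}

The estimator regresses the data on denoised cores, starting from
pilot subspaces. The pilots must detect weak directions through their
correlation with strong ones, so we define them as follows. Take $N$
matrices of size $k\times l$, a rank $k_0$ and a variance estimate
$\hat\sigma^2$. Let $S$ be the sample covariance of the vectorized
matrices, and let $\hat\lambda=\hat\sigma^2\{1+(k+l)/N\}$. A {\it pilot
basis} is any measurable minimizer over $A\in\O_{k,k_0}$ of the
continuous function
\begin{equation}\label{crit}
{\cal C}(A)=\sup_{a,b,v}
\frac{|(b\otimes Q_Aa)^T(S-\hat\sigma^2I)v|}{\{v^T(S+\hat\lambda I)v\}^{1/2}} .
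\end{equation}
Here $a\in\mathbb R^k$ and $b\in\mathbb R^l$ are unit vectors, and $v$
is the vectorization of a nonzero matrix of rank at most $k_0$.

Let $\cH$ be the Hilbert space of maps $\mathbb R^{m_0}\to\mathbb R^{m_0}$
whose coordinates lie in the reproducing kernel space of
$\exp(-\|y-y'\|^2/2)$. On a fold of size $N$, write
$\|g\|_N^2=N^{-1}\sum_i\|g(y_i)\|^2$.

\medskip\noindent\textbf{Denoised MPCA:} Transpose the data if
necessary so that $p\le q$. Form three disjoint folds of size
$N=\lfloor n/3\rfloor$.
\begin{itemize}
\item[1.] On fold 1, let $\hat\sigma^2$ be the smallest eigenvalue of
the sample covariance of the first $m_0+1$ coordinates of $\vec(X_i)$.

\item[2.] Let $\Bc$ be a pilot basis of rank $q_0$ for the $X_i^T$ in
fold 1. Let $\Ac$ be a pilot basis of rank $p_0$ for the $X_i\Bc$ in
fold 2.

\item[3.] On fold 3, put $y_i=\vec(\Ac^TX_i\Bc)/\hat\sigma$, with sample
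mean $\bar y$ and sample covariance $\widehat\Gamma$. Let $\hat g$
minimize over $\cH$
\begin{equation}\label{ridge}
\frac1N\sum_i\left\{\|g(y_i)\|^2+2\,{\rm div}\,g(y_i)
-2g(y_i)^T\widehat\Gamma^{-1}(y_i-\bar y)\right\}+N^{-1/8}\|g\|_\cH^2 .
\end{equation}
Let $\chi=1$ if $\|\hat g\|_N\ge N^{-1/5}$ and $\chi=0$ otherwise.
Define $\vec(\widehat U_i)$ by subtracting the fold average from
$\hat\sigma\{y_i-\widehat\Gamma^{-1}(y_i-\bar y)+\chi\hat g(y_i)\}$.

\item[4.] With sums over fold 3, compute
\begin{align*}
A^\circ&=\Ac+Q_\Ac\Big(\sum X_i\Bc\widehat U_i^T\Big)\Big(\sum\widehat U_i\widehat U_i^T\Big)^{-1},\\
B^\circ&=\Bc+Q_\Bc\Big(\sum X_i^T\Ac\widehat U_i\Big)\Big(\sum\widehat U_i^T\widehat U_i\Big)^{-1}.
\end{align*}

\item[5.] Run Steps 1--4 for the three cyclic orders of the folds.
Output the leading $p_0$ eigenvectors $\Atil$ of the average of the
three $P_{A^\circ}$, and the analogous $\Btil$.
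\end{itemize}

\noindent The output is arbitrary if an inverse does not exist. By the
representer theorem, (\ref{ridge}) is a finite linear system. The
procedure uses no knowledge of $\mu$, $\sigma$ or the law of $U$.

\subsection{Connection with MPCA and (2D)$^2$PCA}

The MPCA estimator $(\Ahat,\Bhat)$ is a global maximizer of
$\sum_i\|A^T(X_i-\bar X)B\|_F^2$. The (2D)$^2$PCA estimator
$(\Ahat^*,\Bhat^*)$ consists of the leading eigenvectors of
$\sum_i(X_i-\bar X)(X_i-\bar X)^T$ and $\sum_i(X_i-\bar X)^T(X_i-\bar X)$.
The stationary equations of MPCA use the noisy cores $Y_i$ where
Step~4 uses the denoised ones. As Theorem~\ref{thm.mpca} will show,
this replaces $V_A$ and $V_B$ by
\[
W_A=\sigma^2\Lambda_A^{-1}+q_0\sigma^4\Lambda_A^{-2},\qquad
W_B=\sigma^2\Lambda_B^{-1}+p_0\sigma^4\Lambda_B^{-2}.
\]

\begin{prop}\label{prop.compare}
We have $V_A\preceq W_A$ and $V_B\preceq W_B$. Both are equalities if
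and only if the entries of $U$ are independent normal variables with a
common variance.
\end{prop}

\section{Asymptotic properties}

Let $n\to\infty$. Unless stated otherwise, $p,q,\sigma,\mu,A_0$ and
$B_0$ may depend on $n$ in any way. We consider two classes of cores.
\begin{itemize}
\item[(N)] $\vec(U)$ is normal, and its covariance $T$ may depend on
$n$ in any way.
\item[(F)] The law of $U$ does not depend on $n$, and either $\sigma$
is bounded or $E\|U\|_F^4<\infty$.
\end{itemize}
Under (F), Lemma~\ref{lem.post} shows that $R_A$ has exact order
$p\,\sigma^2(1+\sigma^2)/n$, and $R_B$ has exact order
$q\,\sigma^2(1+\sigma^2)/n$.

\subsection{Asymptotic distributions}

The following theorem is the main result. It needs no condition on
eigenvalue multiplicities, on condition numbers, or on the relative
sizes of $p$, $q$ and $n$.

\begin{thm}\label{thm.main}
Assume (N) or (F), and $R_A+R_B\to0$. Then, in Frobenius norm,
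\begin{align*}
P_\Atil-P_{A_0}&=\Delta_AA_0^T+A_0\Delta_A^T+o_P(R_A^{1/2}),&
\Delta_A&=\frac1n\sum_{i=1}^nQ_{A_0}\varepsilon_iB_0\psi_i^TJ_A^{-1},\\
P_\Btil-P_{B_0}&=\Delta_BB_0^T+B_0\Delta_B^T+o_P(R_B^{1/2}),&
\Delta_B&=\frac1n\sum_{i=1}^nQ_{B_0}\varepsilon_i^TA_0\psi_iJ_B^{-1},
\end{align*}
where $\psi_i=E[U_i\mid Y_i]$. Moreover, $E\|\Delta_A\|_F^2=R_A$ and
$E\|\Delta_B\|_F^2=R_B$.
\end{thm}

MPCA has an expansion of the same form under (F).

\begin{thm}\label{thm.mpca}
Assume (F) and $R_A+R_B\to0$. The expansions of Theorem~\ref{thm.main}
hold for $(\Ahat,\Bhat)$ with $\psi_i,J_A,J_B$ replaced by
$Y_i,\Lambda_A,\Lambda_B$, and with remainders
$o_P\{(R_A+R_B)^{1/2}\}$. The resulting leading terms have mean squared
norms $(p-p_0)\tr W_A/n$ and $(q-q_0)\tr W_B/n$.
\end{thm}

Step~2 is a nonconvex problem. In part of the range it can be replaced
by eigendecompositions, so that the whole procedure runs in polynomial
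time.

\begin{cor}\label{cor.fast}
Assume (F), $R_A+R_B\to0$ and $pq\,\sigma^4=o(n)$. Compute
$(\Ahat^*,\Bhat^*)$ on fold~1. On fold~2, let $\Ac$ and $\Bc$ be the
leading eigenvectors of $\sum(X_i-\bar X)P_{\Bhat^*}(X_i-\bar X)^T$ and
$\sum(X_i-\bar X)^TP_{\Ahat^*}(X_i-\bar X)$. Theorem~\ref{thm.main}
remains true with these pilots in Step~2.
\end{cor}

\subsection{Asymptotic efficiency}

Together, Proposition~\ref{prop.lower} and Theorem~\ref{thm.main} give
the threshold for consistency, the minimax constant and the optimal
covariance. Below, suprema and uniformity refer to $(\mu,A_0,B_0)$,
and $A_\perp,B_\perp$ are orthonormal complements of $A_0,B_0$.

\begin{cor}\label{cor.eff}
Assume (N) or (F).
\begin{itemize}
\item[(a)] Some estimator has $L_A+L_B\to0$ in probability, uniformly,
if and only if $R_A+R_B\to0$.

\item[(b)] Suppose $R_A+R_B\to0$. Every estimator satisfies
\[
\lim_{K\to\infty}\liminf_{n\to\infty}\ \sup E\min\{L_A/R_A,K\}\ge1 .
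\]
Denoised MPCA satisfies $\limsup_n\sup E\min\{L_A/R_A,K\}\le1$ for every
finite $K$, and $L_A/R_A\to1$ in probability if $p\to\infty$. The same
holds for $L_B/R_B$.

\item[(c)] Suppose no parameter depends on $n$. Then
$\sqrt n\,A_\perp^TP_\Atil A_0$ and $\sqrt n\,B_\perp^TP_\Btil B_0$
converge jointly in law to independent matrices with independent
$N(0,V_A)$ and $N(0,V_B)$ rows. The limit law of any regular estimator
is a convolution of this law with another one. In particular, when
its limit has finite covariance, a regular estimator $(A,B)$ satisfies
\[
\acov(\vec(P_{B\otimes A}))\succeq\acov(\vec(P_{\Btil\otimes\Atil})) .
\]
For MPCA, equality holds if and only if the entries of $U$ are
independent normal variables with a common variance.
\end{itemize}
\end{cor}

\begin{rmk}
The truncation in (b) cannot be dropped. If $P(U=0)=\pi>0$, the sample
is pure noise with probability $\pi^n$, and this probability exceeds
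$R_A$ by an arbitrary factor when $\sigma$ is small enough.
\end{rmk}

We now return to the comparison made by Hung et al.\ (2011), and drop
normality of both the core and the noise. Put
\[
{\cal D}=\acov(\vec(P_{\Bhat^*\otimes\Ahat^*}))-\acov(\vec(P_{\Bhat\otimes\Ahat})).
\]

\begin{thm}\label{thm.kurt}
Suppose no parameter depends on $n$. Let the entries of $\varepsilon$
be independent and identically distributed, with mean zero, variance
$\sigma^2$ and kurtosis $\kappa=E\varepsilon_{11}^4/\sigma^4<\infty$.
Let ${\cal D}_0$ be the value of $\cal D$ for normal noise of the same
variance.
\begin{itemize}
\item[(a)] We have ${\cal D}_0\succeq0$ and ${\cal D}_0\ne0$. If
$\kappa\ge2$, then ${\cal D}\succeq\min\{1,\kappa-2\}\,{\cal D}_0$.
\item[(b)] If $\kappa<2$, there are $p,q,A_0,B_0$ for which $\cal D$ has
a negative eigenvalue, whatever the law of $U$. One can take $p=2$ and
any $q\ge2$ with $\kappa<2-1/(2q-1)$.
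\end{itemize}
\end{thm}

For instance, uniform noise has $\kappa=9/5$, and the ordering already
fails for $2\times4$ matrices.

\section{Examples}

We take $\sigma=1$ throughout this section.

\medskip\noindent\textbf{A normal core for which MPCA is inconsistent.}
Let $p=q=3$, $A_0=B_0=[e_1,e_2]$ and $U=\xi\,{\rm diag}(1,\tau)$, where
$\xi\sim N(0,1)$ and $\tau=n^{-1/3}$. By (\ref{Jlin}),
\[
J_A=J_B=\frac{1+\tau^2}{2+\tau^2}\,{\rm diag}(1,\tau^2),\qquad
R_A=R_B\sim2n^{-1/3}.
\]
Hence denoised MPCA is consistent and efficient.

To see that MPCA is not consistent, let $S$ be the sample covariance
of the $\vec(X_i)$, let $\Theta$ be that of their signal parts, and
put $\cE=S-\Theta-I=O_P(n^{-1/2})$. Write $P_0=P_{B_0\otimes A_0}$,
$\widehat P=P_{\Bhat\otimes\Ahat}$ and
$P'=P_{[e_1,e_3]\otimes[e_1,e_3]}$. The projection $P'$ misses only
$O_P(\tau^2)=o_P(n^{-1/2})$ of $\tr\,\Theta$. Thus the inequality
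$\tr(P'S)\le\tr(\widehat PS)$ gives
$\tr\{(P'-\widehat P)\cE\}\le o_P(n^{-1/2})$. If $\widehat P\to P_0$ in
probability, the same bound holds with $P_0$ in place of $\widehat P$.
This is impossible, because $\sqrt n\,\tr\{(P'-P_0)\cE\}$ converges in
law to $N(0,12)$. Adding independent $N(0,n^{-2})$ entries to $U$
makes $T$ nonsingular and changes none of these conclusions.

\medskip\noindent\textbf{The gain from a non-normal core.}
Let $p_0=q_0=1$. Let $U=\pm a$ with probability $t/(2a^2)$ each, and
$U=0$ otherwise. Then $\Lambda_A=t$ and $W_A=(1+t)/t^2$. Thresholding
$Y$ at $\pm a/2$ recovers $U$ with mean squared error
$O\{a^2P(|Z|>a/2)\}$, so $J_A\to t$ as $a\to\infty$. Hence
$W_A/V_A\to1+1/t$, which is arbitrarily large for small $t$.

\medskip\noindent\textbf{The law of the core cannot vary arbitrarily.}
In the preceding example, take $a=t=n^2$ with $p$ and $q$ fixed. By
(\ref{Jlin}), $R_A+R_B\to0$. Yet all the $U_i$ vanish with probability
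tending to one, so no estimator is uniformly consistent.
Theorem~\ref{thm.main} is therefore false for unrestricted sequences
of core laws.

\section{Concluding discussions}

MPCA improves on (2D)$^2$PCA by discarding noise that lies outside the
target subspace of the other mode. The remaining improvement comes
from removing noise inside the core. With normal noise and under (N)
or (F), nothing further can be gained to first order.

Three questions remain open. First, we have not found the efficiency
bound for non-normal noise; Theorem~\ref{thm.kurt} only compares the
two classical methods. Second, our ranks are fixed and known. Third,
we give a polynomial-time procedure only in the range of
Corollary~\ref{cor.fast}. For $p$ and $q$ of the same order, its
condition on $pq\,\sigma^4/n$ corresponds to the threshold at which
Agterberg (2026) finds evidence of computational hardness in the
symmetric model. The tuning constants in Step~3 were chosen for the
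proof, and we have not studied their finite-sample behavior.

\section*{References}

\begin{description}
\item Agterberg, J. (2026). Statistically and computationally optimal
estimation and inference of common subspaces. arXiv:2606.06483.
\item Bickel, P. J. and Ritov, Y. (1987). Efficient estimation in the
errors in variables model. {\it Annals of Statistics}, 15, 513-540.
\item De Lathauwer, L., De Moor, B. and Vandewalle, J. (2000). On the
best rank-1 and rank-$(R_1,R_2,\dots,R_N)$ approximation of
higher-order tensors. {\it SIAM J. Matrix Anal. Appl.}, 21, 1324-1342.
\item Hung, H., Wu, P.-S., Tu, I-P. and Huang, S.-Y. (2011). On
multilinear principal component analysis of order-two tensors.
arXiv:1104.5281. Published in {\it Biometrika} (2012), 99, 569-583.
Theorem numbers refer to the 2011 version.
\item Hyv\"arinen, A. (2005). Estimation of non-normalized statistical
models by score matching. {\it J. Mach. Learn. Res.}, 6, 695-709.
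\item Lu, H., Plataniotis, K. N. and Venetsanopoulos, A. N. (2008).
MPCA: Multilinear principal component analysis of tensor objects.
{\it IEEE Transactions on Neural Networks}, 19, 18-39.
\item Schick, A. (1986). On asymptotically efficient estimation in
semiparametric models. {\it Annals of Statistics}, 14, 1139-1151.
\item Sriperumbudur, B., Fukumizu, K., Gretton, A., Hyv\"arinen, A. and
Kumar, R. (2017). Density estimation in infinite dimensional
exponential families. {\it J. Mach. Learn. Res.}, 18(57), 1-59.
\item Steinwart, I. and Christmann, A. (2008). {\it Support Vector
Machines}. Springer, New York.
\item van der Vaart, A. W. (1996). Efficient maximum likelihood
estimation in semiparametric mixture models. {\it Annals of
Statistics}, 24, 862-878.
\item van der Vaart, A. W. (1998). {\it Asymptotic Statistics}.
Cambridge University Press.
\item Vershynin, R. (2018). {\it High-Dimensional Probability}.
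Cambridge University Press.
\item Wahl, M. (2021). Van Trees inequality, group equivariance, and
estimation of principal subspaces. arXiv:2107.08723.
\item Xia, D., Zhang, A. R. and Zhou, Y. (2022). Inference for low-rank
tensors: no need to debias. {\it Annals of Statistics}, 50, 1220-1245.
\item Yang, D., Liang, W., Zhou, L. and Feng, L. (2026).
Spatial-sign-based multilinear principal component analysis for tensor
data. arXiv:2608.29862.
\item Ye, J. (2005). Generalized low rank approximations of matrices.
{\it Machine Learning}, 61, 167-191.
\item Yu, L., He, Y., Kong, X. and Zhang, X. (2022). Projected
estimation for large-dimensional matrix factor models. {\it Journal of
Econometrics}, 229, 201-217.
\item Zhang, A. and Xia, D. (2018). Tensor SVD: statistical and
computational limits. {\it IEEE Transactions on Information Theory},
64, 7311-7338.
\item Zhang, D. and Zhou, Z. H. (2005). (2D)$^2$PCA: Two-directional
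two-dimensional PCA for efficient face representation and recognition.
{\it Neurocomputing}, 69, 224-231.
\item Zhen, Y. and Zwiernik, P. (2025). Probabilistic PCA on tensors.
arXiv:2510.19516.
\item Zhong, X., Su, C. and Fan, Z. (2022). Empirical Bayes PCA in high
dimensions. {\it J. Roy. Statist. Soc. B}, 84, 853-878.
\item Zhou, Y. and Chen, Y. (2023). Deflated HeteroPCA: overcoming the
curse of ill-conditioning in heteroskedastic PCA. arXiv:2303.06198.
\end{description}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

The letter $c$ denotes a positive constant independent of $n$, and
$\Omega$ denotes an $O_P(1)$ variable independent of the vectors in the
inequality where it appears. Both may change from line to line. We use
Tweedie's formula: if $\vec(Y)$ has density $f$, then
$\vec(\psi)=\vec(Y)+\sigma^2\nabla\log f(\vec(Y))$.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop.lower}}]
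Write $k=p-p_0$, $V=V_A$, $R=R_A$ and $L=L_A$, and let $P$ be the
estimated projection. Let $O=[A_0,A_\perp]$ have the Haar distribution.
Put $H=A_\perp^TPA_0$ and $D=I-A_0^TPA_0\succeq0$. Then
\[
\tr D=\tr(A_\perp^TPA_\perp)=L\le p_0,\qquad
\|H\|_F^2=\tr(D-D^2)\le L .
\]
For $C\in\mathbb R^{k\times p_0}$, let $\partial_C$ be the derivative at
$s=0$ along
$O\exp\{s\left(\begin{smallmatrix}0&-C^T\\C&0\end{smallmatrix}\right)\}$,
with the data held fixed. Then $\partial_CA_0=A_\perp C$ and
$\partial_CA_\perp=-A_0C^T$, so
\[
\partial_CH=-C(I-D)+A_\perp^TPA_\perp C,\qquad
\partial_CL=-2\langle H,C\rangle .
\]
The density of $X$ is a normal mixture, and $\|A_0UB_0^T\|_F$ does not
depend on $A_0$. Hence the derivative of the log-likelihood is
$\langle\Xi,C\rangle$, where
\begin{equation}\label{score}
\Xi=\sigma^{-2}\sum_{i=1}^nA_\perp^T\varepsilon_iB_0\psi_i^T,\qquad
E[\Xi^T\Xi\mid O]=nkV^{-1}.
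\end{equation}
The second identity uses the independence of
$A_\perp^T\varepsilon_iB_0$ and $Y_i$. Invariance of Haar measure now
gives $E[F\langle\Xi,C\rangle]=-E[\partial_CF]$ for every bounded
function $F$ of $O$ and the data with bounded continuous derivative in
$O$. The interchange of derivative and integral is justified by
(\ref{score}) and Fubini's theorem.

Let $K<\infty$, $t=L/R$ and $w=w(t)=(1+t/K)^{-1/2}$. Apply the identity
to $F=w\langle HV,C\rangle$, and sum over the standard basis of
matrices $C$. We obtain
\begin{align*}
E[w\langle H,\Xi V\rangle]
&=E\big[w\{k\,\tr((I-D)V)-L\,\tr V\}+2R^{-1}w'\langle HV,H\rangle\big]\\
&\ge k\,\tr V\cdot E\big[w-2wL-2t|w'|\big].
\end{align*}
Put $u=t/(K+t)$ and $\ell=E[tw^2]=KEu$. We have $1-w\le u$,
$2t|w'|\le u$ and $wL\le Rtw^2+p_0u$. So the right side is at least
$k\,\tr V\,(1-x\ell)$, where $x=2R+2(p_0+1)/K$. By Cauchy--Schwarz, the
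left side is at most $(R\ell)^{1/2}(nk\,\tr V)^{1/2}=k\,\tr V\sqrt\ell$.
Thus $\sqrt\ell\ge1-x\ell$, which implies $\ell\ge1/(1+2x)$. Finally,
$tw^2\le\min\{t,K\}$. The case $K=\infty$ follows by monotone
convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop.compare}}]
We have $E[\psi Y^T]=\Lambda_A$ and $E[YY^T]=\Lambda_A+q_0\sigma^2I$.
With $M=\Lambda_A(\Lambda_A+q_0\sigma^2I)^{-1}$, this gives
\[
J_A-\sigma^2W_A^{-1}=E[(\psi-MY)(\psi-MY)^T]\succeq0 .
\]
The other mode is symmetric. If both differences vanish, then
$\psi=MY=YM'$ almost surely for some $M'$. Since $Y$ has full support,
$M$ is a multiple of the identity. By Tweedie's formula, $Y$ is then
spherical normal, and dividing characteristic functions shows that $U$
is too. Conversely, for a spherical normal core, $\psi=MY=YM'$.
\end{proof}

\begin{lem}\label{lem.dev}
Take $N$ observations from (\ref{model}), with arbitrary cores and with
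$q_0=q$ allowed. Let $S$ and $T_N$ be the sample covariances of the
$\vec(X_i)$ and the $\vec(U_i)$. Put
\[
\Theta=(B_0\otimes A_0)T_N(B_0\otimes A_0)^T,\qquad
\cE=S-\Theta-\sigma^2I,\qquad\epsilon^2=(p+q)/N .
\]
For all vectorizations $u,v$ of matrices of rank at most $p_0$,
\begin{align}
|u^T\cE v|&\le\Omega\big\{\sigma\epsilon\big(\|\Theta^{1/2}u\|\|v\|+\|u\|\|\Theta^{1/2}v\|\big)
+\sigma^2(\epsilon+\epsilon^2)\|u\|\|v\|\big\},\label{dev1}\\
\big|\|S^{1/2}v\|-\|\Theta^{1/2}v\|\big|&\le\Omega\,\sigma(1+\epsilon)\|v\|.\label{dev2}
\end{align}
Also, the estimator in Step~1 satisfies
$\hat\sigma^2/\sigma^2=1+O_P(N^{-1/2})$.
\end{lem}

\begin{proof}
Condition on the cores. An orthogonal transformation of the
observations gives $S=(M+\sigma G)(M+\sigma G)^T$. Here $MM^T=\Theta$,
and $G$ is $pq\times(N-1)$ with independent $N(0,1/(N-1))$ entries.
Choose $\Pi\in\O_{N-1,m_0}$ with $M=M\Pi\Pi^T$. Each column of $G\Pi$,
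reshaped to a $p\times q$ matrix, has spectral norm $O_P(\epsilon)$
(Vershynin, 2018, Theorem~4.4.5). Hence
$|u^TGM^Tv|\le\Omega\epsilon\|u\|\|\Theta^{1/2}v\|$.

Next consider the four-linear form
$(b\otimes a)^T(GG^T-I)(b'\otimes a')$ on unit vectors. Its supremum is
at most twice its maximum over $1/8$-nets of the four spheres. These
nets can be chosen to give at most $17^{2(p+q)}$ quadruples. Each value
is a centered average of $N-1$ independent products of two standard
normal variables. By Bernstein's inequality and a union bound, the
supremum is $O_P(\epsilon+\epsilon^2)$. Singular value decompositions
of the matrices behind $u$ and $v$ now give (\ref{dev1}). They also
give $\|G^Tv\|\le\Omega(1+\epsilon)\|v\|$, and hence (\ref{dev2}).

Finally, restrict to $m_0+1$ coordinates. Some unit vector there is
orthogonal to the signal, so $\hat\sigma^2/\sigma^2$ is at most a
$\chi^2_{N-1}/(N-1)$ variable. In the other direction,
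$S\succeq\sigma^2G(I-\Pi\Pi^T)G^T$, and the restriction of the right
side is $\sigma^2\{I+O_P(N^{-1/2})\}$.
\end{proof}

For the next three lemmas, assume the conditions of
Theorem~\ref{thm.main}. Let $\nu$ be the smallest eigenvalue occurring
in $J_A$ or $J_B$, and put $\eta=\sqrt\nu/\sigma$. Since
$R_A+R_B\to0$, we have $n\eta^2\to\infty$. Passing to subsequences, we
may assume under (F) that $\sigma\to\sigma_0\in[0,\infty]$. We call (F)
with $0<\sigma_0<\infty$ the {\it nonlinear case}, and every other
situation the {\it linear case}.

Let $\Ac\in\O_{p,p_0}$ and $\Bc\in\O_{q,q_0}$ be deterministic with
$\|\Ac-A_0\|+\|\Bc-B_0\|\to0$. Put $C_A=\Ac^TA_0$, $C_B=\Bc^TB_0$ and
\[
\check Y=\Ac^T(X-\mu)\Bc=\check U+\sigma\check Z,\qquad
\check U=C_AUC_B^T .
\]
Then $\check Z$ is standard normal and independent of $U$, and
$E\|\check Z-Z\|_F^2\to0$. Let $\check\psi=E[U\mid\check Y]$. Let
$\check\psi_L$ and $\psi_L$ be the best linear predictors of $U$ from
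$\check Y$ and from $Y$. Every statement below has a counterpart for
the other mode.

\begin{lem}\label{lem.post}
\begin{itemize}
\item[(a)] We have $J_A\preceq c\,\cJ(T)$. Under (F), the eigenvalues of
$J_A$ have exact order $1/(1+\sigma^2)$. This part does not use
$R_A+R_B\to0$.
\item[(b)] In the linear case, $E\|\check\psi-\check\psi_L\|_F^2=o(\nu)$.
In the nonlinear case, $\check\psi$ and $\check\psi_L$ converge in $L^2$
to the corresponding predictors based on $Y_0=U+\sigma_0Z$.
\item[(c)] $E\|J_A^{-1/2}(\check\psi-\psi)\|_F^2\to0$, and
$\|J_A^{-1/2}\psi\|_F^2$ is uniformly integrable.
\item[(d)] The variables $v_i=E[\|U_i-\check\psi_i\|_F^2\mid\check Y_i]$
satisfy $\max_{i\le n}v_i=o_P(n\nu)$.
\end{itemize}
\end{lem}

\begin{proof}
(a), (b). Under (N), we have $J_A=\cJ(T)$ and
$\check\psi=\check\psi_L$. Assume (F). Then
$\cK(T)\succeq cT/(1+\sigma^2)$, so $\cJ(T)\succeq cI/(1+\sigma^2)$ and
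$\nu\ge c/(1+\sigma^2)$. Also $\tr J_A\le\tr T$, which proves (a) for
bounded $\sigma$.

If $\sigma_0=0$, then
$E\|\check\psi-\check\psi_L\|_F^2\le E\|U-C_A^{-1}\check YC_B^{-T}\|_F^2=O(\sigma^2)=o(\nu)$.

If $0<\sigma_0<\infty$, Bayes' formula and dominated convergence show
that the posterior mean functions converge locally uniformly. Also
$\check Y-Y_0\to0$ in probability, and
$\|\check\psi\|_F^2\le E[\|U\|_F^2\mid\check Y]$ is uniformly
integrable. This gives the $L^2$ convergence of $\check\psi$. That of
$\check\psi_L$ is immediate.

Let $\sigma_0=\infty$. Write $\check U=U'+U''$, where
$U'=\check U\,1\{\|\check U\|_F\le\sigma\}$. The finite fourth moment
gives $E\|U''\|_F^2=o(\sigma^{-2})$, and so
$\|EU'\|_F^2=\|EU''\|_F^2=o(\sigma^{-2})$. Put $\theta=\check U/\sigma$
and $\ell(y)=\exp(\langle y,\theta\rangle-\|\theta\|_F^2/2)$. The
density of $\check Y/\sigma$ is $\phi(y)E\ell(y)$, where $\phi$ is the
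standard normal density. By Jensen's inequality,
$E\ell(y)\ge\exp(-E\|\theta\|_F^2/2)=1-o(1)$ for all $y$. With
independent copies $U_1',U_2'$ and
$x=\langle U_1',U_2'\rangle/\sigma^2\in[-1,1]$, it follows that
\begin{align*}
E\|E[U'\mid\check Y]\|_F^2
&=\int\frac{\|E[U'\ell(y)]\|_F^2}{E\ell(y)}\,\phi(y)\,dy
\le(1+o(1))\,E[\langle U_1',U_2'\rangle e^x]\\
&=(1+o(1))\Big\{\|EU'\|_F^2
+\sigma^{-2}E\Big[\langle U_1',U_2'\rangle^2\,\frac{e^x-1}{x}\Big]\Big\}.
\end{align*}
The last expectation tends to $\|T\|_F^2$ by dominated convergence.
Thus $E\|E[\check U\mid\check Y]\|_F^2\le\sigma^{-2}\{\|T\|_F^2+o(1)\}$.
The choice $(\Ac,\Bc)=(A_0,B_0)$ completes (a). Put
$\Phi=C_B\otimes C_A\to I$. The best linear predictor of $\check U$ is
an orthogonal projection of $E[\check U\mid\check Y]$, and its second
moment is $\tr\,\cK(\Phi T\Phi^T)=\sigma^{-2}\{\|T\|_F^2+o(1)\}$.
Pythagoras' theorem completes (b).

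(c). In the nonlinear case, this follows from (b), applied also with
$(\Ac,\Bc)=(A_0,B_0)$. In the linear case, (b) allows us to replace
$\check\psi$ and $\psi$ by $\check\psi_L$ and $\psi_L$. Put
$\Sigma_0=T+\sigma^2I$ and $\Sigma_1=T+\sigma^2(\Phi^T\Phi)^{-1}$. Then
\[
\vec(\psi_L)=T\Sigma_0^{-1/2}z,\qquad\vec(\check\psi_L)=T\Sigma_0^{-1/2}z',
\]
where $z=\Sigma_0^{-1/2}\vec(Y)$ and
$z'=\Sigma_0^{1/2}\Sigma_1^{-1}\{\vec(U)+\sigma\Phi^{-1}\vec(\check Z)\}$.
Since $\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}\to I$, we have
$E\|z'-z\|^2\to0$. With $T^+$ the Moore--Penrose inverse,
\begin{equation}\label{white}
\|z\|\le\|(T^+)^{1/2}\vec(U)\|+\|Z\|_F ,
\end{equation}
and the square of the right side is uniformly integrable. It remains
to note that
$\|(I\otimes J_A^{-1/2})T\Sigma_0^{-1/2}\|_F^2=\tr\{J_A^{-1}\cJ(T)\}\le p_0$.

(d). Under (N), $v_i\le c\sigma^2=o(n\nu)$. Under (F),
$v_i\le E[\|U_i\|_F^2\mid\check Y_i]$. For bounded $\sigma$, uniform
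integrability gives $\max v_i=o_P(n)$, and $\nu\ge c$. For
$\sigma\to\infty$, the fourth moment gives $\max v_i=O_P(\sqrt n)$,
while $\sqrt n\,\nu\ge c\sqrt n\,\eta\to\infty$.
\end{proof}

We will use the following observation twice. Consider $N$ independent
copies of a centered vector of fixed dimension, whose norm is bounded
in law by the right side of (\ref{white}). Then
\begin{equation}\label{lln}
\text{their sample mean and sample covariance have errors }o_P(1\wedge\eta).
\end{equation}
Indeed, under (N) or a finite fourth moment, the errors are
$O_P(n^{-1/2})$. Otherwise $\sigma$ is bounded, so $\eta\ge c$, and the
weak law of large numbers for uniformly integrable arrays applies.

\begin{lem}\label{lem.pilot}
The pilots in Step~2 satisfy
\begin{equation}\label{pilot}
\|Q_\Ac A_0J_A^{1/2}\|=O_P(\sigma\sqrt{p/n}),\qquad
\|Q_\Bc B_0J_B^{1/2}\|=O_P(\sigma\sqrt{q/n}).
\end{equation}
In particular, $\|Q_\Ac A_0\|=O_P(R_A^{1/2})$ and
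$\|Q_\Bc B_0\|=O_P(R_B^{1/2})$.
\end{lem}

\begin{proof}
First let $A$ minimize (\ref{crit}) for a sample as in
Lemma~\ref{lem.dev}. We claim that
\begin{equation}\label{claim}
\|Q_AA_0\cJ(T_N)^{1/2}\|=O_P(\sigma\epsilon).
\end{equation}
Put $\lambda=\sigma^2(1+\epsilon^2)$ and
$\|v\|_*^2=v^T(\Theta+\lambda I)v$. By (\ref{dev2}), the denominator in
(\ref{crit}) lies between $\|v\|_*/\Omega$ and $\Omega\|v\|_*$. For a
unit vector $u=b\otimes a$, put $x=\|\Theta^{1/2}u\|$. By (\ref{dev1})
and the bound on $\hat\sigma^2$,
\[
|u^T(S-\hat\sigma^2I-\Theta)v|\le\Omega\sigma\epsilon(\|v\|_*+x\|v\|).
\]
If $a\perp A_0$, then $\Theta u=0$. Hence
${\cal C}(A)\le{\cal C}(A_0)\le\Omega\sigma\epsilon$. For $a\perp A$, we
deduce that
\[
|u^T\Theta v|\le\Omega\sigma\epsilon(\|v\|_*+x\|v\|).
\]
Taking $v=u$ gives $x^2\le\Omega\sigma\epsilon(x+\sqrt\lambda)$. Since
$\sigma\epsilon\le\sqrt\lambda$, we get $x\le\Omega\sqrt\lambda$, and so
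$|u^T\Theta v|\le\Omega\sigma\epsilon\|v\|_*$. The vector
$v=(\Theta+\lambda I)^{-1}\Theta u$ is admissible, because it lies in
$\rmspan(B_0\otimes A_0)$. It yields
\[
u^T\Theta(\Theta+\lambda I)^{-1}\Theta u\le\Omega\sigma^2\epsilon^2 .
\]
If $\epsilon\le1$, then $\lambda\le2\sigma^2$, and therefore
$u^T\cK(\Theta)u\le\Omega\sigma^2\epsilon^2$. If $\epsilon>1$, the same
bound follows from $u^T\cK(\Theta)u\le x^2\le\Omega\lambda$. Summing
over the columns $b$ of $B_0$ proves (\ref{claim}).

Next we compare $\cJ(T_N)$ with $J_A$. By (\ref{lln}),
$\tau=\|(T^+)^{1/2}(T_N-T)(T^+)^{1/2}\|=o_P(1\wedge\eta)$. If
$\tau\le1/2$, then for all $h$ and $v$,
\[
|h^TTv|\le|h^TT_Nv|+\tau\|T^{1/2}h\|\|T^{1/2}v\|
\le\big\{\sqrt2\,\|\cK(T_N)^{1/2}h\|+\tau\|T^{1/2}h\|\big\}\|(T+\sigma^2I)^{1/2}v\|.
\]
Maximize over $v$ and use $T\preceq\cK(T)+\sigma^2I$. This gives
$\cK(T)\preceq8\cK(T_N)+4\tau^2\sigma^2I$. Since
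$\tau^2\sigma^2=o_P(\nu)$, Lemma~\ref{lem.post}(a) shows that
\begin{equation}\label{JN}
J_A\preceq c\,\cJ(T_N)\quad\text{with probability tending to one.}
\end{equation}

Apply (\ref{claim}) and (\ref{JN}) to the transposed matrices of
fold~1. Since $p\le q$, this proves the bound for $\Bc$. In particular,
the smallest singular value $s$ of $C_B=\Bc^TB_0$ tends to one in
probability. Given fold~1, the matrices $X_i\Bc$ in fold~2 follow
(\ref{model}) with size $p\times q_0$ and cores $U_iC_B^T$. With
$\Phi=C_B\otimes I$,
\[
\cK(\Phi T_N\Phi^T)=\Phi T_N\{T_N+\sigma^2(\Phi^T\Phi)^{-1}\}^{-1}T_N\Phi^T
\succeq s^2\,\Phi\cK(T_N)\Phi^T,
\]
so $\cJ(\Phi T_N\Phi^T)\succeq s^4\cJ(T_N)$. Now (\ref{claim}), with
$\epsilon^2=(p+q_0)/N$, and (\ref{JN}) give the bound for $\Ac$. The
last assertion follows from $p\le(p_0+1)(p-p_0)$ and its analogue for
$q$.
\end{proof}

\begin{lem}\label{lem.denoise}
Let $\Ac,\Bc$ be deterministic as in Lemma~\ref{lem.post}, and let
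$\hat\sigma$ be deterministic with
$\hat\sigma^2/\sigma^2-1=o(1\wedge\eta)$. Let $\psi_{\rm av}$ be the
average of the $\check\psi_i$ in fold~3. Then
\[
\frac1N\sum_i\|\widehat U_i-C_A(\check\psi_i-\psi_{\rm av})C_B^T\|_F^2=o_P(\nu).
\]
\end{lem}

\begin{proof}
The $\widehat U_i$ are unchanged by a common translation of the $y_i$,
so we may take $y_i=\vec(\check Y_i)/\hat\sigma$. Let $\Gamma$ be their
covariance, $s$ the gradient of their log-density, and
$r(y)=s(y)+\Gamma^{-1}y$. Both $\|\Gamma^{-1}\|$ and $E\|s\|^2$ are
$O(1)$, because $y_i$ contains normal noise of variance
$\sigma^2/\hat\sigma^2$. Tweedie's formula gives
\[
\frac{\vec(C_A\check\psi C_B^T)}{\hat\sigma}=y+\frac{\sigma^2}{\hat\sigma^2}s(y),\qquad
r(y)=\frac{\hat\sigma}{\sigma^2}\,\vec\{C_A(\check\psi-\check\psi_L)C_B^T\}.
\]
Put $\delta(y)=\widehat\Gamma^{-1}(y-\bar y)-\Gamma^{-1}y$. Then
\[
y-\widehat\Gamma^{-1}(y-\bar y)+\chi\hat g(y)
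=\frac{\vec(C_A\check\psi C_B^T)}{\hat\sigma}
+\Big(1-\frac{\sigma^2}{\hat\sigma^2}\Big)s(y)-\delta(y)+(\chi\hat g-r)(y).
\]
Centering does not increase $\|\cdot\|_N$. So it suffices to show that
the last three terms have norm $o_P(\eta)$. For the first of them this
is clear. The whitened vectors $\Gamma^{-1/2}y_i$ satisfy the bound
(\ref{white}) with $\check Z$ in place of $Z$. Hence (\ref{lln}) gives
$\|\delta\|_N=o_P(1\wedge\eta)$.

It remains to bound $\chi\hat g-r$. Put $\alpha=N^{-1/8}$, and let
$\tilde g$ minimize (\ref{ridge}) with $\Gamma^{-1}y_i$ in place of
$\widehat\Gamma^{-1}(y_i-\bar y)$. By linearity, $\hat g-\tilde g$ is the
ridge regression fit to the values $\delta(y_i)$, so
$\|\hat g-\tilde g\|_N\le\|\delta\|_N$. Moreover,
$\tilde g=(\widehat M+\alpha I)^{-1}\hat b$. Here the operator
$\widehat M$ and the element $\hat b$ are the sample averages that
represent, respectively,
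\[
(g,h)\mapsto g(y)^Th(y)\qquad\text{and}\qquad
g\mapsto g(y)^T\Gamma^{-1}y-{\rm div}\,g(y).
\]
Values and first derivatives are uniformly bounded functionals on
$\cH$. So the summands have bounded second moments, in
Hilbert--Schmidt norm and in $\cH$, and $\widehat M$ and $\hat b$ are
within $O_P(N^{-1/2})$ of their means $M$ and $b$. With
$g_*=(M+\alpha I)^{-1}b$, the resolvent identity gives
\[
\|\tilde g-g_*\|_\cH=O_P(\alpha^{-2}N^{-1/2})=O_P(N^{-1/4}).
\]
Therefore
\begin{equation}\label{ghat}
\|\hat g-g_*\|_N\le\|\delta\|_N+O_P(N^{-1/4}).
\end{equation}
Integration by parts gives $E\,{\rm div}\,g=-E[g^Ts]$. Hence $g_*$
minimizes $E\|g-r\|^2+\alpha\|g\|_\cH^2$.

In the linear case, Lemma~\ref{lem.post}(b) gives
$E\|r\|^2=o(\eta^2)$. Comparing $g_*$ with $g=0$ gives
$E\|g_*\|^2\le4E\|r\|^2$. If $\chi=1$, then $\|\hat g\|_N\ge N^{-1/5}$,
so the last term of (\ref{ghat}) is at most $\|\hat g\|_N/2$, except on
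an event of vanishing probability. Outside that event,
\[
\|\chi\hat g-r\|_N\le2\|g_*\|_N+2\|\delta\|_N+\|r\|_N=o_P(\eta).
\]

In the nonlinear case, $\eta\ge c$. By Lemma~\ref{lem.post}(b), $y$ and
$r(y)$ converge in $L^2$ to $y_0=\vec(Y_0)/\sigma_0$ and a function
$r_0(y_0)$. Every $g\in\cH$ is bounded and continuous, so
\[
\limsup_nE\|g_*-r\|^2\le E\|g(y_0)-r_0(y_0)\|^2 .
\]
The Gaussian kernel space is dense in $L^2$ of every finite Borel
measure on $\mathbb R^{m_0}$ (Steinwart and Christmann, 2008,
Theorem~4.63). Hence $E\|g_*-r\|^2\to0$. By (\ref{ghat}),
$\|\chi\hat g-r\|_N\le\|\hat g-r\|_N+N^{-1/5}=o_P(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.main}}]
We treat the first mode and write $J=J_A$; the second is symmetric.
Step~3 is equivariant under orthogonal maps of $\mathbb R^{m_0}$. Hence
$P_{A^\circ}$ does not change when the pilot bases are rotated, and we
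rotate them so that $C_A$ and $C_B$ are symmetric and positive
semidefinite. By Lemmas~\ref{lem.dev} and \ref{lem.pilot},
\[
\|\Ac-A_0\|+\|\Bc-B_0\|+\frac{|\hat\sigma^2/\sigma^2-1|}{1\wedge\eta}
\]
is bounded by a deterministic null sequence with probability tending
to one. We condition on folds 1 and 2 on this event. Then
Lemmas~\ref{lem.post} and \ref{lem.denoise} apply to fold~3, over which
the sums below are taken.

Put $\Psi_i=J^{-1/2}C_A^{-1}\widehat U_i$. We have $C_B\to I$,
$\|J^{-1/2}\|\le\nu^{-1/2}$ and $J^{-1/2}\psi_{\rm av}=O_P(N^{-1/2})$.
The two lemmas and the weak law of large numbers give
\begin{equation}\label{inst}
\frac1N\sum\|\Psi_i-J^{-1/2}\check\psi_i\|_F^2=o_P(1),\qquad
G:=\frac1N\sum\Psi_i\Psi_i^T=I+o_P(1).
\end{equation}
Now $\sum\Psi_i=0$, $\Ac C_A=A_0-Q_\Ac A_0$, and
$X_i\Bc=\mu\Bc+A_0U_iC_B^T+\varepsilon_i\Bc$. Step~4 therefore yields
the exact identity
\begin{equation}\label{exact}
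(A^\circ C_A-A_0)J^{1/2}
=Q_\Ac A_0J^{1/2}(MG^{-1}-I)+\Big(\frac1N\sum Q_\Ac\varepsilon_i\Bc\Psi_i^T\Big)G^{-1},
\end{equation}
where $M=N^{-1}\sum J^{-1/2}U_iC_B^T\Psi_i^T$.

Given all the $\check Y_i$, the $\Psi_i$ are fixed and the $U_i$ are
independent with means $\check\psi_i$. Replacing $U_i$ by
$\check\psi_i$ in $M$ causes an error whose conditional second moment
is at most
\[
\frac{\max_iv_i}{\nu N^2}\sum\|\Psi_i\|_F^2=o_P(1),
\]
by Lemma~\ref{lem.post}(d). So $M=I+o_P(1)$ by (\ref{inst}). By
(\ref{pilot}), the first term in (\ref{exact}) is
$o_P(\sigma\sqrt{p/n})$.

The matrices $Q_\Ac\varepsilon_i\Bc$ are independent of all the
$\check Y_i$. By (\ref{inst}), replacing $\Psi_i$ by
$J^{-1/2}\check\psi_i$ in the second term of (\ref{exact}) costs
$o_P(\sigma\sqrt{p/n})$. Next compare the centered matrices
\[
\check\xi=\frac{Q_\Ac\varepsilon\Bc\,\check\psi^TJ^{-1/2}}{\sigma\sqrt p}
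\qquad\text{and}\qquad
\xi=\frac{Q_{A_0}\varepsilon B_0\,\psi^TJ^{-1/2}}{\sigma\sqrt p}.
\]
Each squared norm is bounded by a product of two independent,
uniformly integrable variables, and so is uniformly integrable. Also
$\check\xi-\xi\to0$ in probability, by Lemma~\ref{lem.post}(c) and
\[
E\|Q_\Ac\varepsilon\Bc-Q_{A_0}\varepsilon B_0\|_F^2
\le2\sigma^2\big(p\|\Bc-B_0\|_F^2+q_0\|P_\Ac-P_{A_0}\|_F^2\big)=o(\sigma^2p).
\]
Hence $E\|\check\xi-\xi\|_F^2\to0$, and replacing $\check\xi_i$ by
$\xi_i$ again costs $o_P(\sigma\sqrt{p/n})$. The remaining average is
$O_P(\sigma\sqrt{p/n})$, so $G^{-1}$ may be replaced by $I$.

Multiply (\ref{exact}) on the right by $J^{-1/2}$, and use
$\sigma^2p\|J^{-1}\|/n\le cR_A$. We get
\[
A^\circ C_A=A_0+\Delta+o_P(R_A^{1/2}),\qquad
\Delta=\frac1N\sum Q_{A_0}\varepsilon_iB_0\psi_i^TJ^{-1}.
\]
Since $A_0^T\Delta=0$ and $\|\Delta\|_F=O_P(R_A^{1/2})=o_P(1)$,
\[
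P_{A^\circ}=P_{A_0}+\Delta A_0^T+A_0\Delta^T+o_P(R_A^{1/2}).
\]
Averaging over the three orders replaces $\Delta$ by $\Delta_A$; the at
most two unused observations are negligible. The projection $P_{A_0}$
has spectral gap one, and the leading perturbation has only
off-diagonal blocks. So passing to the leading eigenspace changes the
expansion by $o_P(R_A^{1/2})$. Finally, $E\|\Delta_A\|_F^2=R_A$ follows
from (\ref{score}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.mpca}}]
Use the notation of Lemma~\ref{lem.dev} with $N=n$. Let $e$ be the
supremum of $|u^T\cE v|$ over unit vectors of the form $b\otimes a$.
Since $\tr\,\Theta=O_P(1)$, (\ref{dev1}) and Lemma~\ref{lem.post}(a)
give $e=O_P\{(R_A+R_B)^{1/2}\}$.

Put $P_0=P_{B_0\otimes A_0}$ and $\widehat P=P_{\Bhat\otimes\Ahat}$. The
definition of MPCA gives
\[
\tr\{(I-\widehat P)\Theta\}\le\tr\{(\widehat P-P_0)\cE\}.
\]
The matrix $I-\widehat P$ dominates both $I\otimes Q_\Ahat$ and
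$Q_\Bhat\otimes I$, and the sample versions of $\Lambda_A,\Lambda_B$ are
consistent. So the left side is at least $c(L_A+L_B)$ with probability
tending to one. For the right side, write
\[
\widehat P-P_0=(P_\Bhat-P_{B_0})\otimes P_\Ahat+P_{B_0}\otimes(P_\Ahat-P_{A_0})
\]
and diagonalize each factor. This bounds it by $c\,e\sqrt{L_A+L_B}$.
Thus $L_A+L_B=O_P(e^2)$.

For $B$ with orthonormal columns $b_j$, put
$\cE[B]=\sum_j(b_j\otimes I_p)^T\cE(b_j\otimes I_p)$. Then
\[
\frac1{n-1}\sum(X_i-\bar X)P_B(X_i-\bar X)^T
=A_0\Lambda_n(B)A_0^T+\sigma^2\,{\rm rank}(B)I+\cE[B],
\]
where $\Lambda_n(B)\to\Lambda_A$ in probability whenever
$Q_BB_0\to0$ in probability. Suppose also that $\|\cE[B]\|=o_P(1)$. By
the Davis--Kahan theorem, the leading eigenspace has an orthonormal
basis $A=A_0+O_P(\|\cE[B]\|)$. This basis satisfies
$\{A_0\Lambda_n(B)A_0^T+\cE[B]\}A=A\{\Lambda_A+o_P(1)\}$. Multiplying by
$Q_{A_0}$ gives
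\begin{equation}\label{pert}
Q_{A_0}A=Q_{A_0}\cE[B]A_0\Lambda_A^{-1}+o_P(\|\cE[B]\|).
\end{equation}

The span of $\Ahat$ is this leading eigenspace for $B=\Bhat$. We have
$\|\cE[\Bhat]\|\le q_0e$ and
$\|\cE[\Bhat]-\cE[B_0]\|\le c\,e\sqrt{L_B}=o_P(e)$. Also
\[
Q_{A_0}\cE[B_0]A_0=\frac1{n-1}\sum Q_{A_0}\varepsilon_iB_0(Y_i-\bar Y)^T,
\]
and the term containing $\bar Y$ is $O_P\{(R_A/n)^{1/2}\}$. This proves
the expansion. The second moment follows from
$E[YY^T]=\Lambda_A+q_0\sigma^2I$. The other mode is symmetric.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor.fast}}]
The matrix $\cE[I_q]$ consists of cross terms, which involve only
$\varepsilon_iB_0$, and a centered Wishart matrix of dimension $p$ with
$q(N-1)$ degrees of freedom. Hence (Vershynin, 2018, Theorem~4.6.1)
\[
\|\cE[I_q]\|=O_P\big(\sigma\sqrt{p/n}+\sigma^2\sqrt{pq/n}+\sigma^2p/n\big)=o_P(1).
\]
So $\Ahat^*$ is consistent, and likewise $\Bhat^*$. Given fold~1, apply
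(\ref{dev1}) to the $p\times q_0$ matrices $X_i\Bhat^*$ of fold~2. The
Davis--Kahan theorem gives $\|Q_\Ac A_0\|=O_P(R_A^{1/2})$, and the same
argument applies to $\Bc$. By Lemma~\ref{lem.post}(a), this implies
(\ref{pilot}). Apart from their independence of fold~3, that is the
only property of the pilots used in proving Theorem~\ref{thm.main}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor.eff}}]
Theorem~\ref{thm.main} holds along every sequence $(\mu,A_0,B_0)$, and
hence uniformly. It gives $L_A=\|\Delta_A\|_F^2+o_P(R_A)$. This proves
sufficiency in (a) and the upper bound in (b). The losses are bounded,
so Proposition~\ref{prop.lower} proves necessity in (a), as well as the
lower bound in (b).

Given the $Y_i$, the matrix $A_\perp^T\Delta_A$ has $p-p_0$ independent
normal rows, with common covariance
$n^{-1}V_A^{1/2}\{I+o_P(1)\}V_A^{1/2}$. It is conditionally independent
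of $\Delta_B$. Chebyshev's inequality then gives $L_A/R_A\to1$ when
$p\to\infty$. The limit law in (c) also follows.

For the optimality in (c), rotate $A_0$ and $B_0$ as in the proof of
Proposition~\ref{prop.lower}, and keep all other parameters fixed. The
resulting model for $(U,X)$ is differentiable in quadratic mean, since
$E\|U\|_F^2<\infty$. The model for $X$ inherits this property. Its
scores are (\ref{score}) and its analogue for $B_0$, and the two are
uncorrelated. So the inverse Fisher information is the covariance of
the limit law in (c). H\'ajek's convolution theorem (van der Vaart,
1998, Theorem~8.8) states that the limit law of a regular estimator in
such a model is the convolution of this normal law with another law.
The delta method transfers the covariance inequality to
$P_{B\otimes A}$. The map $(P_A,P_B)\mapsto P_B\otimes P_A$ has an
injective derivative, so the statement about MPCA follows from
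Theorem~\ref{thm.mpca} and Proposition~\ref{prop.compare}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.kurt}}]
Here $\cE=O_P(n^{-1/2})$, by the moment assumptions and the independence
of $U$ and $\varepsilon$. The argument leading to (\ref{pert}) uses only
this bound and the consistency of the sample core moments. Hence
(\ref{pert}) holds for MPCA with $B=B_0$, and for (2D)$^2$PCA with
$B=I_q$, both with remainder $o_P(n^{-1/2})$. The other mode is
analogous.

Fix a linear functional of the estimated projection. Up to
$o_P(n^{-1/2})$, its error is therefore $\tr(M\cE)$ for MPCA and
$\tr(M^*\cE)$ for (2D)$^2$PCA, where
\[
M=P_{B_0}\otimes F+G\otimes P_{A_0},\qquad M^*=I_q\otimes F+G\otimes I_p .
\]
The matrices $F$ and $G$ are symmetric, with
\[
P_{A_0}FP_{A_0}=Q_{A_0}FQ_{A_0}=0,\qquad P_{B_0}GP_{B_0}=Q_{B_0}GQ_{B_0}=0 .
\]
Every such pair $(F,G)$ arises from some functional, by the
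injectivity noted in the preceding proof.

Put $s=\vec(A_0UB_0^T)$ and $z=\vec(\varepsilon)$. Since $\tr M=0$, the
error $\tr(M\cE)$ is, up to $o_P(n^{-1/2})$, the average of $n$ copies
of $2z^TMs+z^TMz$. The two summands are uncorrelated, because $s$ is
centered and independent of $z$. The same holds for $M^*$, and
$M^*s=Ms$. Moreover,
\[
{\rm Var}(z^TMz)=\sigma^4\Big\{2\|M\|_F^2+(\kappa-3)\sum_kM_{kk}^2\Big\}.
\]
So the two asymptotic variances differ by
$\sigma^4\{d_0+(\kappa-3)d_1\}$, where
\[
d_0=2(q-q_0)\|F\|_F^2+2(p-p_0)\|G\|_F^2,\qquad
d_1=\sum_k(M_{kk}^{*2}-M_{kk}^2).
\]

Let $f,g,\alpha,\beta$ be the diagonals of $F,G,Q_{A_0},Q_{B_0}$. The
diagonal entries of $M^*$ are $f_i+g_j$, and those of $M$ are
$f_i+g_j-(f_i\beta_j+\alpha_ig_j)$. Using $\sum f_i=\sum g_j=0$,
$\sum\alpha_i=p-p_0$ and $\sum\beta_j=q-q_0$, we find
\[
d_1=2(q-q_0)\|f\|^2+2(p-p_0)\|g\|^2-\|f\beta^T+\alpha g^T\|_F^2 .
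\]
Thus $d_1\le d_0$. The entries of $\alpha$ and $\beta$ lie in $[0,1]$,
so $\|\alpha\|^2\le p-p_0$ and $\|\beta\|^2\le q-q_0$. This gives
$d_1\ge0$. Part (a) follows from $0\le d_1\le d_0$, since $d_0>0$ unless
$F$ and $G$ both vanish.

For (b), take $p=2$ and $A_0=(1,1)^T/\sqrt2$. Let the columns of $B_0$
span the orthogonal complement of $(1,\dots,1)^T\in\mathbb R^q$. Choose
$F={\rm diag}(1,-1)$ and $G=0$. Then $d_0=4$ and $d_1=4-2/q$, so
$d_0+(\kappa-3)d_1<0$ exactly when $\kappa<2-1/(2q-1)$.
\end{proof}

\end{document}
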